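\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\Li}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Ending laminations in the universal Teichm\"uller space]{Ending laminations of Weil-Petersson geodesic rays in the universal Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Weil-Petersson geodesic ray in the universal Teichm\"uller space $T_0(1)$ converges to a measured lamination of the disk. Its total mass is the squared speed of the ray, and it determines the ray up to asymptote. This gives a continuous injection of the whole visual boundary into Thurston's boundary. Every measure absolutely continuous with respect to an ending measure is again an ending measure, and Tits angles between such rays are Hellinger angles.
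\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Teichm\"uller geodesic ray is governed by one measured foliation. For the Weil-Petersson (WP) metric no such object is given in advance, and a basic problem is to decide how far laminations describe the behavior of geodesics at infinity.

For surfaces of finite type, Brock, Masur and Minsky \cite{bmm} attached an \emph{ending lamination} to each WP ray and proved that it determines the asymptote class of a recurrent ray. This invariant comes with no preferred transverse measure. Brock and Modami \cite{bm} showed that it can be non-uniquely ergodic even for a recurrent ray, so Masur's criterion \cite{masur} has no direct WP analogue. Brock, Leininger, Modami and Rafi \cite{blmr} found WP rays whose limit set in Thurston's boundary is a circle. Moreover, the visual sphere does not match Thurston's boundary for either metric \cite{ker,brock}.

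The WP metric has a universal model, the Hilbert manifold $\T=T_0(1)$ of Takhtajan and Teo \cite{tt}. It is the completion of the space of circle diffeomorphisms modulo M\"obius maps. It is complete and negatively curved, and its geodesics are the finite energy solutions of the Euler-Weil-Petersson equation \cite{gr}. A point $X\in\T$ has a Liouville current $\Li_X$, and Thurston's boundary is formed from the projective limits of these currents \cite{bon,bs}. Limits of \emph{Teichm\"uller} rays in the universal Teichm\"uller space have been studied in \cite{hs,dh}; some of those rays do not converge.

We prove that in $\T$ every WP ray has a canonical ending \emph{measure}, and that this is a complete invariant. Let $o$ be the base point of $\T$ and let $\exp$ be the exponential map at $o$. Normalizations are fixed in \S\ref{sec:back}.

\begin{thm}\label{thm:main}
For every $v\in T_o\T$ the currents $t^{-2}\Li_{\exp(tv)}$ converge in the weak$^*$ topology, as $t\to\infty$, to a measured lamination $\mu_v$ of the disk, and
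\[ \text{total mass of }\mu_v=\|v\|^2. \]
No point of the circle is an endpoint of a set of leaves of positive measure. The map $v\mapsto\mu_v$ is injective. Two unit speed rays in $\T$ are asymptotic if and only if they have the same ending measure.
\end{thm}

No regularity is assumed: $v$ is an arbitrary vector field of class $H^{3/2}$. The theorem therefore covers the entire visual boundary, and it is compatible with the topology there.

\begin{thm}\label{thm:cont}
If $v_i\to v$ and $t_i\to\infty$, then $t_i^{-2}\Li_{\exp(t_iv_i)}\to\mu_v$. Thus the identity of $\T$ extends continuously to an injection of the visual boundary into Thurston's boundary, taken with the weak$^*$ topology.
\end{thm}

The third theorem goes in the opposite direction and produces rays from measures.

\begin{thm}\label{thm:flat}
Let $\mu$ be an ending measure. Every finite measure $\nu\ll\mu$ equals $\mu_w$ for a unique $w\in T_o\T$. If $\nu,\nu'\ll\mu$ have mass one, the Tits angle between the corresponding rays is
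\[ \arccos\int\sqrt{d\nu\,d\nu'}. \]
\end{thm}

So every point of the Tits boundary lies in a copy of the positive part of the unit sphere of $L^2(\mu)$. In particular, the phenomenon of \cite{bm} is the rule in $\T$: every ending lamination is shared by an infinite dimensional family of non-asymptotic rays. The measure tells them apart.

\begin{remark}
We do not characterize the image of $v\mapsto\mu_v$. We expect it to consist of the measured laminations whose endpoints are distributed absolutely continuously on the circle, but we prove neither inclusion. The theorems make no claim about surfaces of finite type.
\end{remark}

\begin{remark}
Several ideas are borrowed. Section \ref{sec:conv} is modeled on Wolpert's theorem that the square root of a length function is convex \cite{wolpert}, and on Wolf's Hessian formula, which includes arcs between cusps \cite{wolf}. Lemma \ref{lem:gram} is a coarse analogue of Riera's formula \cite{riera}. Square roots of densities linearize the Hunter-Saxton equation \cite{lenells}, which suggested their use in \S\ref{sec:unique}. We prove the versions that we need. The main difficulty is the lack of compactness: energy could escape to ever smaller scales on the circle. The mass formula says that it does not. To prove uniqueness we then show that $\mu_v$ controls the geometry at time $T$ down to pieces of mass about $T^{-2}$.
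\end{remark}

\section{Background}\label{sec:back}

Throughout, $C$ is a constant whose value may change, $\avg$ is an average, and $a_\pm=\max(\pm a,0)$.

\subsection{Laminations and currents}
Let $\G$ be the space of unordered pairs of distinct points of $S^1$, that is, of geodesics in the disk. A \emph{box} is a set $I\times J\subset\G$, where $I,J$ are disjoint closed arcs. If $F\subset S^1$ is finite, an \emph{$F$-box} is a product of two non-adjacent arcs cut out by $F$.

\head{Laminations:} A \emph{measured lamination} is a measure $\mu$ on $\G$ whose support consists of geodesics that do not cross, called leaves. Ours have finite total mass $|\mu|$. A point of $S^1$ is \emph{generic} if the leaves ending there have measure zero. All but countably many points are generic, and $\mu$ is \emph{diffuse} if all are. Let $d_\mu(x,y)$ be the mass of the leaves separating $x$ from $y$. The Hellinger distance is given by
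\begin{equation}\label{eq:hell}
H(\mu,\nu)^2=\int\big(\sqrt{d\mu}-\sqrt{d\nu}\big)^2=\lim_F\sum_{F\text{-boxes }B}\big(\sqrt{\mu(B)}-\sqrt{\nu(B)}\big)^2,
\end{equation}
where $F$ increases to a dense set of generic points.

\begin{lem}\label{lem:compare}
Let $\mu,\nu$ be measured laminations with $d_\mu\le d_\nu$ almost everywhere. Suppose that $\nu$ is diffuse, or that $\mu$ is diffuse and $|\nu|\le|\mu|$. Then $\mu\le\nu$.
\end{lem}
\begin{proof}
By continuity the inequality holds at all pairs of generic points. Let $\bar\mu$ be the measure on $S^1$ counting endpoints of leaves. On an arc with generic ends it is the supremum of $\sum d_\mu(z_i,z_{i+1})$ over generic partitions. Hence $\bar\mu\le\bar\nu$, with equality if $|\nu|\le|\mu|$. In both cases $\mu$ and $\nu$ are diffuse, so $d_\mu\le d_\nu$ everywhere.

If $(x,y)$ is a leaf of $\nu$ then $d_\mu(x,y)=0$, so no leaf of $\mu$ crosses it. Thus $\mu+\nu$ is a lamination. Let $(x,y)$ and $(x',y')$ be its first and last leaves in a box $B$, with $x,x'$ on the same side. Then $\mu(B)=d_\mu(x,x')\le d_\nu(x,x')=\nu(B)$.
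\end{proof}

\head{Liouville currents:} For an absolutely continuous homeomorphism $\phi$ of $S^1$ with $\phi'>0$ almost everywhere, put
\[ \lambda(x,y)=\log\frac{|\phi(x)-\phi(y)|^2}{\phi'(x)\phi'(y)},\qquad \Li=e^{-\lambda}\,dx\,dy. \]
Here $\phi'$ is the derivative with respect to arclength. Both are unchanged when $\phi$ is followed by a M\"obius map. For $a,b,c,d$ in cyclic order, the mass of a box is the logarithm of a cross-ratio:
\begin{equation}\label{eq:box}
2\Li([a,b]\times[c,d])=\lambda(a,c)+\lambda(b,d)-\lambda(a,d)-\lambda(b,c).
\end{equation}
At least one of $[a,b]\times[c,d]$ and $[b,c]\times[d,a]$ has mass at most $\log2$; see \cite{bon}.

\head{Strip coordinates:} Given an oriented geodesic $\gamma$, map the disk conformally onto the strip $\{s+i\theta:|\theta|<\pi/2\}$, with $\gamma$ going to the real axis. Then $s$ is arclength on $\gamma$. It is also a coordinate on the two boundary arcs $\theta=\pm\pi/2$, the \emph{$\pm$ sides}. The Liouville measure of the disk is
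\begin{equation}\label{eq:strip}
\frac{ds\,ds'}{4\cosh^2((s-s')/2)}\qquad\text{or}\qquad\frac{ds\,ds'}{4\sinh^2((s-s')/2)}
\end{equation}
for endpoints on opposite sides or on the same side, respectively. The $s$-length of an arc on one side equals the mass of the geodesics joining it to the other side.

\subsection{The Weil-Petersson metric}
The points of $\T$ are the homeomorphisms $\phi$ as above with $\log\phi'\in H^{1/2}$, modulo postcomposition with M\"obius maps \cite{shen}. We write $\lambda_X$ and $\Li_X$ for $X=[\phi]$. We use the following results.

\begin{enumerate}
\item[(W1)] \cite{tt} $\T$ is a Riemannian Hilbert manifold of negative sectional curvature, in which smooth diffeomorphisms are dense. Right translations act transitively by isometries. The tangent space at $o=[\mathrm{id}]$ consists of the $H^{3/2}$ vector fields $u=\sum u_ne^{inx}\partial_x$ modulo M\"obius fields. We scale the metric so that $\|u\|^2=\sum_{n\ge2}(n^3-n)|u_n|^2$. If representatives are normalized to fix three points, each $\phi\mapsto\phi(x)$ is smooth on $\T$.
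\item[(W2)] \cite{cui,gr} $\T$ is complete and simply connected. By the Cartan-Hadamard theorem \cite[IX.3]{lang}, it is a complete $\mathrm{CAT}(0)$ space, and $\exp$ is a diffeomorphism whose inverse $\log$ is $1$-Lipschitz.
\item[(W3)] \cite[Theorem 1.4]{shen} Convergence in $\T$ implies convergence of $\log\phi'$ in $H^{1/2}$ for normalized representatives. So $\phi'$ and $\log\phi'$ converge in $L^1$.
\item[(W4)] \cite{gr,pw} A geodesic $[\phi_t]$ with smooth initial point and velocity remains smooth for all time. Its velocity field $u=\dot\phi_t\circ\phi_t^{-1}$ satisfies, for all smooth fields $w$,
\begin{equation}\label{eq:ewp}
\langle\partial_tu,w\rangle=\langle u,\,uw'-u'w\rangle.
\end{equation}
\end{enumerate}
Equation \eqref{eq:ewp} expresses conservation of momentum, and holds for any smooth choice of representatives $\phi_t$.

\head{Approximation:} Every geodesic is a limit of smooth ones, uniformly for bounded time. The velocity fields then converge at each time. Indeed they converge pointwise by (W1), hence weakly, and their norms converge. The same argument shows that the velocity field of any geodesic is continuous in time. We will prove inequalities for smooth geodesics and pass to the limit using this and (W3).

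\head{Quadratic differentials:} A field $u$ is the tangential part of the boundary value of a holomorphic field $f\partial_z$ on the disk. The quadratic differential $\Phi=-f'''dz^2$ depends only on the class of $u$ and is natural under M\"obius maps. Let $|\Phi|$ be its pointwise hyperbolic norm and $dA$ the hyperbolic area. Taking $f=2i\sum_{n\ge2}u_nz^{n+1}$ gives
\begin{equation}\label{eq:norm}
\int|\Phi|^2\,dA=2\pi\|u\|^2 .
\end{equation}

\section{Convexity of length functions}\label{sec:conv}

\subsection{The Hessian}
Fix strip coordinates for $\gamma$. Subtract a M\"obius field so that $u$ vanishes at the ends of $\gamma$, and write $u=U_\pm(s)\partial_s$ on the two sides. Set
\[ p=\tfrac12(U_+'+U_-'),\qquad q=\tfrac12(U_+-U_-). \]
Along $\gamma$ we regard $\Phi$ as a function of $s$.

Suppose $u$ is smooth. We may take $f$ to vanish at the ends of $\gamma$. In the strip it becomes a field $h(s+i\theta)$ with $\re h=U_\pm$ on the sides and $\Phi=h'-h'''$. For the unitary Fourier transform this gives
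\begin{equation}\label{eq:pq}
\hat p=\frac{\cosh(\pi k/2)}{1+k^2}\,\widehat{\re\Phi},\qquad
\hat q=-\frac{\sinh(\pi k/2)}{k(1+k^2)}\,\widehat{\im\Phi}.
\end{equation}
Put $S=\sinh(\pi k)/(\pi k)$. Since $\int_{-\pi/2}^{\pi/2}e^{-2k\theta}\cos^2\theta\,d\theta=\pi S/(2(1+k^2))$, formula \eqref{eq:norm} becomes
\begin{equation}\label{eq:AB}
\|u\|^2=\int\frac{S\big(|\widehat{\re\Phi}|^2+|\widehat{\im\Phi}|^2\big)}{4(1+k^2)}\,dk=\int\big(A|\hat p|^2+B|\hat q|^2\big)\,dk,
\end{equation}
where
\[ A=\frac{(1+k^2)\tanh(\pi k/2)}{2\pi k},\qquad B=\frac{k(1+k^2)\coth(\pi k/2)}{2\pi}. \]
By density \eqref{eq:pq} and \eqref{eq:AB} hold for all $u$. As $A\asymp1+|k|$ and $B\asymp(1+|k|)^3$,
\begin{equation}\label{eq:sob}
\|\Phi\|_{L^2(\gamma)}+\|U_\pm'\|_{H^{1/2}(\R)}+\|U_+-U_-\|_{H^{3/2}(\R)}\le C\|u\|.
\end{equation}

\begin{prop}\label{prop:hess}
Let $[\phi_t]$ be a smooth geodesic and let $\gamma$ join $\phi_t(x)$ to $\phi_t(y)$. Then $\lambda=\lambda(x,y)$ satisfies
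\[ \dot\lambda=\int_\gamma\re\Phi\,ds,\qquad \ddot\lambda\ge\frac12\int_\gamma|\Phi|^2\,ds. \]
\end{prop}
\begin{proof}
Normalize so that $\phi_t(x)$ and $\phi_t(y)$ are the ends of a fixed strip. The logarithms of the derivatives of $\phi_t$ at $x$ and $y$ change at the rates $U_\pm(-\infty)$ and $-U_\pm(+\infty)$. So $\dot\lambda=\int p\,ds=\int\re\Phi\,ds$.

Let $w=s\,\partial_s$ on both sides. This is an absolutely continuous field on the circle. Pairing with a smooth field is integration against a smooth density, so \eqref{eq:ewp} holds for $w$. Approximate $w'=1$ by slowly varying cutoffs in \eqref{eq:AB}. Since $A(0)=1/4$, we get $\int p\,ds=4\langle u,w\rangle$, and likewise for $\partial_tu$. Therefore
\[ \ddot\lambda=4\langle\partial_tu,w\rangle=4\langle u,(U-sU')\partial_s\rangle . \]
Replacing $U$ by $U-sU'$ replaces $\hat p$ by $(k\hat p)'$ and $\hat q$ by $\hat q+(k\hat q)'$. Integration by parts gives
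\[ \ddot\lambda=2\int\big((A-kA')|\hat p|^2+(3B-kB')|\hat q|^2\big)\,dk. \]
Logarithmic differentiation shows that
\[ \frac{A-kA'}{A}=\frac2{1+k^2}-\frac1S,\qquad\frac{3B-kB'}{B}=\frac2{1+k^2}+\frac1S. \]
Using \eqref{eq:pq},
\[ \ddot\lambda\ge\int\frac1{2(1+k^2)}\Big(\frac{2S}{1+k^2}-1\Big)\big(|\widehat{\re\Phi}|^2+|\widehat{\im\Phi}|^2\big)\,dk. \]
The Taylor series of $S$ gives $2S\ge(1+k^2)(2+k^2)$, so the multiplier is at least $1/2$.
\end{proof}

Approximate, and pass to a subsequence along which the functions $\log\phi'$ converge almost everywhere. We find that if $Y$ is the midpoint of any $X_1,X_2\in\T$, then
\begin{equation}\label{eq:mid}
2\lambda_Y(x,y)\le\lambda_{X_1}(x,y)+\lambda_{X_2}(x,y)
\end{equation}
for all distinct $x,y$ in some subset of $S^1$ of full measure.

\subsection{Averaged lengths}
Take boxes $I_j\times J_j$, $1\le j\le n$, such that the convex hulls of the sets $I_j\cup J_j$ have disjoint interiors. Take smooth positive probability densities $\alpha_j$ on $I_j$ and $\beta_j$ on $J_j$, and a number $R\ge0$. Put $\lambda_j=\lambda_X(x,y)+\log(\alpha_j(x)\beta_j(y))+2R$. The function
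\[ \Lambda(X)=\sum_j\iint(\lambda_j)_+\,\alpha_j(x)\beta_j(y)\,dx\,dy \]
is an \emph{averaged length}. It is continuous and convex on $\T$. The next proposition says that its square root is nearly convex.

\begin{prop}\label{prop:persist}
Write $\Lambda(t)=\Lambda(\exp tv)$ and $\eta=6e^{-R/2}\sqrt n\,\|v\|$. For $0<t\le t'$,
\begin{equation}\label{eq:star}
\sqrt{\Lambda(t)}\le\sqrt{\Lambda(0)+2\eta t}+\frac t{t'}\sqrt{\Lambda(t')}.
\end{equation}
Suppose that every $\lambda_j$ is positive on its box at $o$. Let $\Lambda'(v)=\sum_j\iint\dot\lambda\,\alpha_j\beta_j$ be the first variation at $o$, a bounded linear functional of $v$. Then
\begin{equation}\label{eq:first}
\frac{\sqrt{\Lambda(t)}}t\ge\frac{\Lambda'(v)-2\eta}{2\sqrt{\Lambda(0)}}.
\end{equation}
\end{prop}
\begin{proof}
We may assume that $v$ is smooth. For $x\in I_j$, place at $\phi_t(x)$ the horoball whose Euclidean diameter in a half-plane model is $e^{-R}\phi_t'(x)/\alpha_j(x)$. This does not depend on the model. Do the same for $y\in J_j$. Then $\lambda_j$ is the signed distance between the two horoballs. If it is positive, $\gamma$ consists of a segment $W$ of length $\lambda_j$ and two tails. Otherwise let $W$ be empty.

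Fix $y$ and put $\phi_t(y)$ at infinity. Let $\rho(\xi)d\xi$ be the push-forward of $\alpha_j$, and let $\Omega_j$ be the convex hull of $\phi_t(I_j\cup J_j)$. The mean of $\int|\Phi|\,ds$ over the tails at $x$ is at most
\[ \int\rho(\xi)\int_0^{e^{-R}/\rho(\xi)}|\Phi|\,\frac{d\tau}\tau\,d\xi\le\|\Phi\|_{L^2(\Omega_j)}\Big(\int e^{-R}\rho\,d\xi\Big)^{1/2}=e^{-R/2}\|\Phi\|_{L^2(\Omega_j)}, \]
by Cauchy-Schwarz for $dA=d\xi\,d\tau/\tau^2$. The same holds for the tails at $y$. Summing over $j$ and using \eqref{eq:norm}, for almost every $t$ we have
\begin{equation}\label{eq:tail}
\Big|\dot\Lambda-\sum_j\iint\Big(\int_W\re\Phi\,ds\Big)\alpha_j\beta_j\Big|\le\eta .
\end{equation}
By Cauchy-Schwarz and Proposition \ref{prop:hess}, the square of the sum in \eqref{eq:tail} is at most $2\Lambda\ddot\Lambda$. So wherever $\dot\Lambda>2\eta$,
\[ \dot\Lambda(\dot\Lambda-2\eta)\le(\dot\Lambda-\eta)^2\le2\Lambda\ddot\Lambda. \]
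Since $\Lambda$ is convex, it follows that $g=(\dot\Lambda-2\eta)_+/\sqrt\Lambda$ is nondecreasing. Where $g>0$, the derivative of $\sqrt\Lambda$ is at least $g/2$. This gives \eqref{eq:first}.

On $[0,t]$ we have $\dot\Lambda\le2\eta+g(t)\sqrt\Lambda$. This integrates to
\[ \sqrt{\Lambda(t)}\le\sqrt{\Lambda(0)+2\eta t}+g(t)t/2. \]
If $g(t)=0$ this proves \eqref{eq:star}. Otherwise $\sqrt{\Lambda(t')}\ge\sqrt{\Lambda(t)}+g(t)(t'-t)/2$, and eliminating $g(t)$ proves it.
\end{proof}

\section{Ending measures}\label{sec:ending}

\subsection{Ideal polygons}
Fix a finite set $F\subset S^1$. For an $F$-box $B$ put $b_B(X)=\Li_X(B)$. This is a smooth function on $\T$.

\begin{lem}\label{lem:gram}
We have $\langle\nabla b_B,\nabla b_{B'}\rangle=4b_B\,\delta_{BB'}+O(1)$, with a constant depending only on the cardinality of $F$.
\end{lem}
\begin{proof}
Use a half-plane model in which $\phi(F)\subset\R$. Then $b_B=\sum\epsilon_J\log|J|$, a sum over four intervals $J$ with ends in $\phi(F)$ and signs $\epsilon_J$ adding up to zero. Hence $db_B(u)=\sum\epsilon_J\avg_Ju'$. In this model $\|u\|^2=\frac1{4\pi}\int|k|\,|\widehat{u'}|^2dk$. The multiplier $1/|k|$ has kernel $-\frac1\pi\log|x-y|$, so
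\begin{align*}
\langle\nabla b_B,\nabla b_{B'}\rangle&=-4\sum\epsilon_J\epsilon_{J'}\avg_{J\times J'}\log|x-y|\\
&=-4\sum\epsilon_J\epsilon_{J'}\log\diam(J\cup J')+O(1).
\end{align*}
For $\varrho>0$, divide $\phi(F)$ into \emph{clusters} by cutting at all gaps of length at least $\varrho$. Up to a bounded factor, the diameter of a subset of $\phi(F)$ is the scale beyond which it lies in one cluster. For a cluster $\mathcal C$, let $q_B(\mathcal C)$ be the sum of the $\epsilon_J$ over those $J$ with both ends in $\mathcal C$. Then, up to bounded errors,
\[ b_B=-\int_0^\infty\sum_{\mathcal C}q_B(\mathcal C)\frac{d\varrho}\varrho,\qquad\langle\nabla b_B,\nabla b_{B'}\rangle=4\int_0^\infty\sum_{\mathcal C}q_B(\mathcal C)q_{B'}(\mathcal C)\frac{d\varrho}\varrho. \]
If $\phi(B)=[a,b]\times[c,d]$, then $q_B(\mathcal C)=(1_{\mathcal C}(a)-1_{\mathcal C}(b))(1_{\mathcal C}(c)-1_{\mathcal C}(d))$. This is $-1$ if the two arcs of the box are those joining $\mathcal C$ to its complement, and is $0$ otherwise. So $q_Bq_{B'}=-q_B\delta_{BB'}$.
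\end{proof}

Call a sequence $(X_i,t_i)$ \emph{admissible} if $t_i\to\infty$ and $d(o,X_i)=O(t_i)$. Write $X_i\rightsquigarrow\mu$ if in addition $t_i^{-2}\Li_{X_i}\to\mu$ in the weak$^*$ topology.

\begin{lem}\label{lem:polygon}\leavevmode
\begin{enumerate}
\item Every admissible sequence has a subsequence with $X_i\rightsquigarrow\mu$, where $\mu$ is a measured lamination and $|\mu|\le\liminf d(o,X_i)^2/t_i^2$.
\item If $X_i\rightsquigarrow\mu$ and $Y_i\rightsquigarrow\nu$, then $H(\mu,\nu)\le\liminf d(X_i,Y_i)/t_i$.
\item If $X_i\rightsquigarrow\mu$ and $\nu\le\mu$, there are $Y_i\rightsquigarrow\nu$ with $d(X_i,Y_i)/t_i\to H(\mu,\nu)$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $F$, let $M$ be large, and put $f_B=\sqrt{b_B+M}$. By Lemma \ref{lem:gram},
\begin{equation}\label{eq:gram}
\langle\nabla f_B,\nabla f_{B'}\rangle=\delta_{BB'}(1-M/f_B^2)+O(1/M).
\end{equation}
So the map $(f_B)$ from $\T$ to Euclidean space is $(1+O(1/M))$-Lipschitz. In particular each box has mass $O(t_i^2)$ along an admissible sequence, and subsequential limits exist. Two geodesics in the support of a limit cannot cross, by the remark after \eqref{eq:box}. Letting $i\to\infty$, then $M\to\infty$, and then refining $F$ as in \eqref{eq:hell} proves (1) and (2).

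For (3), let $F$ be generic for $\mu$. Suppose $0\le c_B\le\sqrt{b_B(X)}$, and write $\sqrt{b_B(X)}-c_B=\ell\theta_B$ with $\ell\ge0$ and $\sum\theta_B^2=1$. Flow from $X$ for time $\ell$ along $-\sum\theta_B\nabla f_B$. By \eqref{eq:gram} the speed is at most $1+O(1/M)$. Also $\dot f_B\ge-\theta_B-O(1/M)$ always, and $\dot f_B=-\theta_B+O(1/M)$ whenever $f_B\ge M$. So the endpoint $Y$ satisfies
\[ \big|\sqrt{b_B(Y)}-c_B\big|\le2M+O(\ell/M). \]
Apply this to $X_i$ with $c_B^2=\min(t_i^2\nu(B),b_B(X_i))$. Then $\ell\le(H(\mu,\nu)+o(1))t_i$. Let $F$ refine and $M$ grow slowly enough with $i$. This produces $Y_i\rightsquigarrow\nu$ with the required upper bound on the distance, and (2) gives the lower bound.
\end{proof}

\subsection{Limits of lengths}
The current $\Li_X$ sees only the combinations \eqref{eq:box} of values of $\lambda_X$. The next lemma shows that no other information survives in the limit.

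\begin{lem}\label{lem:ident}
If $X_i\rightsquigarrow\mu$, then every averaged length satisfies
\[ t_i^{-2}\Lambda(X_i)\to\sum_j\iint d_\mu(x,y)\,\alpha_j(x)\beta_j(y)\,dx\,dy. \]
The same holds if the positive part is omitted from the definition of $\Lambda$.
\end{lem}
\begin{proof}
First we show that for small $h>0$ and all $X$,
\begin{equation}\label{eq:short}
\int_{S^1}\lambda_X(x,x+h)_+\,dx\le C\big(h\,d(o,X)^2+1\big).
\end{equation}
We may assume that the geodesic $[\phi_t]$, $0\le t\le1$, from $o$ to $X$ is smooth. Choose representatives with $u_0=u_{\pm1}=0$, so that $\|u'\|_{H^{1/2}}\le C\,d(o,X)$. Cover $S^1$ with bounded overlap by arcs $K$ of length $2h$, so that each arc of length $h$ lies in one of them. Put $m_K=|\phi_tK|/|K|$ and $\mathcal J_K=\avg_K\log(m_K/\phi_t')$. Let $\rho$ be the push-forward of normalized length on $K$. Then $\mathcal J_K$ is the entropy of $\rho$ relative to normalized length on $\phi_tK$, and
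\[ \dot{\mathcal J}_K=\avg_{\phi_tK}u'-\int u'\,d\rho. \]
Let $E_K$ be the Gagliardo $H^{1/2}$ seminorm of $u'$ on $\phi_tK$. Trudinger's inequality \cite{str} says that $\exp(c(u'-\avg u')^2/E_K^2)$ has bounded average over $\phi_tK$, for a universal $c>0$. The entropy inequality $\int g\,d\rho\le\mathcal J_K+\log\avg e^g$ now gives $|\dot{\mathcal J}_K|\le CE_K\sqrt{\mathcal J_K+1}$. Since $\sum E_K^2\le C\,d(o,X)^2$, at time $1$ we have
\[ \sum\mathcal J_K\le C\big(d(o,X)^2+1/h\big). \]
If $[x,x+h]\subset K$, then $\lambda_X(x,x+h)\le\log(m_K/\phi_1'(x))+\log(m_K/\phi_1'(x+h))$. Also $\avg_K(\log(m_K/\phi_1'))_+\le\mathcal J_K+1$. This proves \eqref{eq:short}.

Now write $\lambda=\lambda_{X_i}$. On any box, Jensen's inequality gives
\[ \avg\lambda_-\le\log(1+\avg e^{-\lambda})=O(\log t_i). \]
So negative parts are negligible. By \eqref{eq:box}, for $x,x',y,y'$ in cyclic order,
\[ \lambda(x,y)+\lambda(x',y')=\lambda(x,x')+\lambda(y,y')+2\Li_{X_i}([x',y]\times[y',x]). \]
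Average over $x'-x$ and $y'-y$ in $[h,2h]$, and integrate against a continuous function of $(x,y)$ with compact support in $\G$. By \eqref{eq:short}, the first two terms on the right contribute $O(ht_i^2)+o(t_i^2)$. It follows that the measures $t_i^{-2}\lambda_+\,dx\,dy$ are locally bounded. Letting $i\to\infty$ and then $h\to0$ shows that every weak$^*$ limit of them is $d_\mu\,dx\,dy$. The lemma follows.
\end{proof}

\begin{thm}\label{thm:exist}
For every $v$ the limit $\mu_v=\lim t^{-2}\Li_{\exp(tv)}$ exists. It is a measured lamination, and $|\mu_v|=\|v\|^2$.
\end{thm}
\begin{proof}
By \eqref{eq:star}, $\Lambda(\exp tv)/t^2$ converges for every averaged length. By Lemma \ref{lem:ident}, all subsequential limits $\mu$ have the same function $d_\mu$ almost everywhere. For generic corners,
\[ 2\mu([a,b]\times[c,d])=d_\mu(a,c)+d_\mu(b,d)-d_\mu(a,d)-d_\mu(b,c), \]
so these limits coincide. Lemma \ref{lem:polygon}(1) gives $|\mu_v|\le\|v\|^2$.

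For the reverse inequality, take $t_i\to\infty$ and apply Lemma \ref{lem:polygon}(3) with $\nu=0$. We get $Y_i=\exp(t_iw_i)\rightsquigarrow0$ with
\[ \|v-w_i\|\le d(\exp t_iv,Y_i)/t_i\to|\mu_v|^{1/2}. \]
Let $w$ be a weak limit of a subsequence of the $w_i$. Take one box, uniform densities, and $R$ large. By \eqref{eq:first} and Lemma \ref{lem:ident}, $\Lambda'(w)\le Ce^{-R/2}$. The left side does not depend on $R$, so it is at most $0$. As the box was arbitrary, the first variation
\[ \dot\lambda(x,y)=(w(x)-w(y))\cot\frac{x-y}2-w'(x)-w'(y) \]
is nonpositive almost everywhere. Its integral over $x$, with $y-x$ fixed, is zero. So it vanishes. Then $w$ preserves cross-ratios to first order, and $w=0$ in $T_o\T$. Hence $\|v\|\le\liminf\|v-w_i\|\le|\mu_v|^{1/2}$.
\end{proof}

By homogeneity every ray in $\T$ has an ending measure. Asymptotic rays have the same one, by Lemma \ref{lem:polygon}(2).

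\section{Uniqueness of geodesics}\label{sec:unique}

In this section $r(t)=[\phi_t]$ is a unit speed ray from $o$, with ending measure $\mu$. Given $x_*,y_*\in S^1$, we use at time $t$ the strip coordinates of the geodesic from $\phi_t(x_*)$ to $\phi_t(y_*)$. We write $s(z)$ for the coordinate of $\phi_t(z)$. Then
\[ \frac d{dt}\big(s(z)-s(z')\big)=U(s(z))-U(s(z')), \]
where $U=U_\pm$ according to the side.

\subsection{Uniform stretching}
At most large times the ray stretches the strip at the uniform rate $2/t$, and does not slide one side along the other.

\begin{lem}\label{lem:stretch}
Let $I,K,J$ be disjoint closed arcs, where $K$ has generic ends and lies on the $+$ side for $(x_*,y_*)\in I\times J$. The mean of
\[ \|U_+'-2/t\|_{L^2(s(K))}+\|U_+-U_-\|_{H^1(\R)} \]
over $(t,x_*,y_*)\in[1,T]\times I\times J$ tends to $0$ as $T\to\infty$. The same holds with the sides exchanged.
\end{lem}
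\begin{proof}
Let $e=\inf_W\|\Phi-\frac2t1_W\|_{L^2(\gamma)}$, the infimum over bounded intervals $W$. Let $\Lambda$ be the averaged length of $I\times J$ with uniform densities and $R=0$. Let $\bar\Lambda$ be the same average without the positive part. For a smooth geodesic, take $W$ as in \eqref{eq:tail}. With Proposition \ref{prop:hess} this gives
\[ \avg_{I\times J}e^2\le2\ddot{\bar\Lambda}-\frac4t(\dot\Lambda-\eta)+\frac4{t^2}\Lambda. \]
Integrating by parts,
\[ \int_1^T\avg e^2\,dt\le2\dot{\bar\Lambda}(T)-\frac4T\Lambda(T)+O(1+\log T). \]
By approximation this holds for $r$, with the right derivative of the convex function $\bar\Lambda$. By Lemma \ref{lem:ident}, both $\Lambda$ and $\bar\Lambda$ equal $(c+o(1))T^2$ for the same $c$. By convexity $\dot{\bar\Lambda}(T)=(2c+o(1))T$. So the mean of $e^2$ tends to $0$.

Next put $E=\inf_W\|U_+'-\frac2t1_W\|_{L^2(\R)}+\|U_+-U_-\|_{H^1(\R)}$. For every $k_0\ge1$,
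\[ E\le C(k_0)(e+1/t)+Ck_0^{-1/2}. \]
For frequencies $|k|>k_0$ this follows from \eqref{eq:sob} and the bound $|\widehat{1_W}|\le C/|k|$. For $|k|\le k_0$ it follows from the same bound and \eqref{eq:pq}, because the multipliers there are bounded and the first is $1+O(k^2)$. So the mean of $E$ tends to $0$.

Finally let $\ell=|s(K)|$. This is the Liouville mass of a box, so $\ell/t^2$ is bounded, and it converges for almost every $(x_*,y_*)$. We have $\dot\ell=\int_{s(K)}U_+'$ and $\|U_+'\|_{L^2(s(K))}\le2\sqrt\ell/t+E$. Hence
\[ \|U_+'-2/t\|^2_{L^2(s(K))}\le8\ell/t^2-4\dot\ell/t+CE. \]
The first two terms integrate over $[1,T]$ to $4\int_1^T\ell t^{-2}dt-4\ell(T)/T+O(1)$, which is $o(T)$. Bounded convergence finishes the proof.
\end{proof}

Stretching at one instant forces mass in the ending measure. It is essential that the constant in the next lemma does not depend on $n$.

\begin{lem}\label{lem:chord}
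Fix a time $T$ and strip coordinates. Let $Z_1,\dots,Z_n$ be intervals with disjoint interiors, each of length at least $N\ge3$, with total length $L$. Let $I_j,J_j$ be arcs, each on either side, such that $s(I_j)$ and $s(J_j)$ are the unit intervals at the two ends of $Z_j$. Assume that the convex hulls of the sets $I_j\cup J_j$ have disjoint interiors. Put $\mu_j=\sup_{I_j\times J_j}d_\mu$. Then
\[ \Big(\sum\mu_j\Big)^{1/2}\ge\frac{\sqrt L}T-\|U_+'-2/T\|_{L^2(\bigcup Z_j)}-\frac C{\sqrt N}. \]
\end{lem}
\begin{proof}
Translate $r(T)$ to $o$. Form the averaged length with densities $ds$ and $R=0$. By \eqref{eq:strip}, $0<\lambda_j\le|Z_j|+1$ at $o$, so $\Lambda(0)\le L+n$. For $s<s'$, the first variation of $\lambda_j$ is
\[ \vartheta\cdot(U(s')-U(s))-U'(s)-U'(s'), \]
where $\vartheta$ is $\tanh$ or $\coth$ of $(s'-s)/2$. As $\vartheta=1+O(e^{-|Z_j|})$, the average of this expression differs from $\int_{Z_j}U_+'$ by at most
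\[ C\big(\|U_+'\|_{L^2(Z_j)}+\|U_-'\|_{L^2(Z_j)}+\|U_+-U_-\|_{L^2(Z_j)}\big). \]
By \eqref{eq:sob} these errors add up to at most $C\sqrt n$. Also $\eta=6\sqrt n$. Let $t\to\infty$ in \eqref{eq:first} and use Lemma \ref{lem:ident}:
\[ \Big(\sum\mu_j\Big)^{1/2}\ge\frac{\int_{\bigcup Z_j}U_+'-C\sqrt n}{2\sqrt{L+n}}. \]
The integral is $O(\sqrt L)$ and $n\le L/N$. So the right side is at least $\frac1{2\sqrt L}\int_{\bigcup Z_j}U_+'-C/\sqrt N$. Now apply Cauchy-Schwarz to $U_+'-2/T$.
\end{proof}

\begin{lem}\label{lem:diffuse}
The lamination $\mu$ is diffuse.
\end{lem}
\begin{proof}
Otherwise $\mu(\{z\}\times K')=m>0$ for some point $z$ and closed arc $K'\not\ni z$. Choose an arc $K$ around $z$, disjoint from $K'$ and with generic ends, so small that the leaves with an endpoint in $K\setminus\{z\}$ have mass less than $m/4$. Take $I,J$ in the two gaps between $K$ and $K'$. By Lemma \ref{lem:stretch} there are $T\to\infty$ and points $x_*,y_*$ for which $\|U_+'-2/T\|_{L^2(s(K))}\to0$, while $|s(K)|\ge(m-o(1))T^2$. One of the three closed thirds of $s(K)$ misses $s(z)$. Lemma \ref{lem:chord} with $n=1$ shows that the leaves with an endpoint in that third have mass at least $m/3-o(1)$. This is a contradiction.
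\end{proof}

\subsection{Rays with the same ending measure}

\begin{thm}\label{thm:unique}
If $v_1,v_2$ are unit vectors with $\mu_{v_1}=\mu_{v_2}$, then $v_1=v_2$.
\end{thm}
\begin{proof}
Write $\mu$ for the common measure and $r_i(t)=\exp(tv_i)$. Given $\epsilon>0$, the mass formula lets us fix $F$ so that the $F$-boxes have total measure greater than $1-\epsilon$. We will find times $t\to\infty$ at which the midpoint $Y$ of $r_1(t)$ and $r_2(t)$ satisfies
\begin{equation}\label{eq:goal}
\Li_Y(B)\ge(\mu(B)-o(1))t^2\quad\text{for every $F$-box }B.
\end{equation}
Lemma \ref{lem:polygon}(1) then gives $d(o,Y)^2\ge(1-\epsilon-o(1))t^2$. The $\mathrm{CAT}(0)$ inequality gives $d(o,Y)^2\le t^2(1-\|v_1-v_2\|^2/4)$. So $\|v_1-v_2\|^2\le4\epsilon$, and the theorem follows.

\head{Setup:} Let $B$ be an $F$-box with $m=\mu(B)>0$. The leaves in $B$ are linearly ordered. Let $K^+\times K^-\subset B$ be the box spanned by the first and last of them, and let $(x_0,y_0)$ be the first. Take closed arcs $I,J$ in the two gaps between $K^+$ and $K^-$, with $I$ next to $x_0$ and $y_0$, and let $(x_*,y_*)\in I\times J$. Label the sides so that $K^\pm$ lies on the $\pm$ side. We use $\tau$ for the time variable.

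Along either ray, $s(x)-s(x_0)$ is the Liouville mass of a box for $x\in K^+$. Leaves do not cross, so
\begin{equation}\label{eq:weak}
\tau^{-2}\big(s(x)-s(x_0)\big)\to\mu([x_0,x]\times K^-).
\end{equation}
By monotonicity and Lemma \ref{lem:diffuse}, this is uniform in $x,x_*,y_*$. The same holds on $K^-$. Also $s(x_0)-s(y_0)$ is the difference of the masses of the boxes $[x_*,x_0]\times[y_*,y_0]$ and $[x_0,y_*]\times[y_0,x_*]$. The geodesics inside these cross a leaf, so this difference is $o(\tau^2)$, again uniformly. Hence $Z=s(K^+)\cup s(K^-)$ is an interval for large $\tau$. Put
\[ \E(\tau)=\sum_\pm\|U_\pm'-2/\tau\|_{L^2(Z)}+\|U_+-U_-\|_{H^1(\R)}. \]
By Lemma \ref{lem:stretch} and Chebyshev's inequality there are times $T\to\infty$, and for each $T$ and each $F$-box a pair $(x_*,y_*)$, such that
\[ \E(T)\to0\qquad\text{and}\qquad\epsilon_T:=\frac1T\int_1^T\E\,d\tau\to0 \]
for both rays and all the boxes. Let $N=N(T)\to\infty$ so slowly that $N^2\epsilon_T\to0$ in all these cases and $N^2/T\to0$. Put $t=T/N$. From now on we work with one box.

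Let $n=\lceil mT^2/N\rceil$. Choose leaves $(x_j,y_j)$, $0\le j\le n$, cutting $K^+\times K^-$ into \emph{cells} $K_j^+\times K_j^-$ of mass $m/n$. The $j$th cell lies between the leaves with indices $j-1$ and $j$. Put
\[ \ell_j^\pm=|s(K_j^\pm)|,\qquad z_j=s(x_j)-s(y_j). \]
By \eqref{eq:weak}, $\sum_j\ell_j^\pm(T)=(m+o(1))T^2$ and $\max_j\ell_j^\pm(T)=o(T^2)$. ``Almost all $j$'' will mean all but $o(n)$ of them.

On $K_j^+\cup K_j^-$ we have
\begin{equation}\label{eq:side}
d_\mu\le m/n+\sigma_j\le N/T^2+\sigma_j,
\end{equation}
where $\sigma_j$ is the mass of the leaves with both ends in $K_j^+$ or both in $K_j^-$. Call a cell \emph{large} if one of its arcs has length at least $\delta$ in the round metric on $S^1$. There are at most $2\pi/\delta$ large cells. Over the other cells, $\sum\sigma_j$ is at most the mass of the leaves whose ends are within $\delta$ of each other. Let $\delta\to0$ slowly. Then the large cells number $o(n)$ and have total $s$-length $o(T^2)$ at time $T$, while $\sum\sigma_j=o(1)$ over the rest.

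Steps 1 to 4 apply to each of the two rays.

\head{Step 1:} \emph{For almost all $j$, $\ell_j^\pm(T)=(1+o(1))N$.}

Fix $\theta>0$. Consider the cells that are not large and have $\ell_j^+(T)>(1+\theta)N$, and let $L$ be the sum of these lengths. Apply Lemma \ref{lem:chord} with $Z_j=s(K_j^+)$ and $I_j,J_j\subset K_j^+$. By \eqref{eq:side},
\[ \Big(\frac L{(1+\theta)T^2}+o(1)\Big)^{1/2}\ge\frac{\sqrt L}T-o(1). \]
So $L=o(T^2)$. As $\theta$ was arbitrary, $\sum(\ell_j^+-N)_+=o(T^2)$. Since $\sum(\ell_j^+-N)=o(T^2)$, we get $\sum|\ell_j^+-N|=o(nN)$. The other side is treated in the same way.

\head{Step 2:} \emph{For almost all $j$, $|z_j(T)|\le10N$.}

Suppose that, for some fixed $\theta>0$ and arbitrarily large $T$, this fails for $\theta n$ cells. We may assume that these are not large and satisfy Step 1. In each, take arcs $I_j\subset K_j^+$ and $J_j\subset K_j^-$ of $s$-length one ending at $x_j$ and $y_j$. Let $Z_j\subset Z$ be the interval spanned by $s(I_j)$ and $s(J_j)$. Then $|Z_j|\ge10N$, and the concentric triple of $Z_j$ contains $s(K_j^+)$.

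The intervals $s(K_j^+)$ have disjoint interiors. So Vitali's covering lemma gives a disjoint subfamily of the $Z_j$ with total length $L\ge c\theta mT^2$, where $c>0$ is universal. It has at most $L/(10N)$ members. Lemma \ref{lem:chord} and \eqref{eq:side} give
\[ \Big(\frac L{10T^2}+o(1)\Big)^{1/2}\ge\frac{\sqrt L}T-o(1), \]
which is impossible.

\head{Step 3:} \emph{For almost all $j$, $\ell_j^\pm(t)=(1+o(1))/N$ and $z_j(t)=o(1)$.}

We follow the ray back from time $T$ to time $t$. By Cauchy-Schwarz,
\[ \Big|\frac d{d\tau}\frac{\sqrt{\ell_j^\pm}}\tau\Big|\le\frac1{2\tau}\|U_\pm'-2/\tau\|_{L^2(s(K_j^\pm))}. \]
By Minkowski's inequality, the total variations of these functions over $[t,T]$ have $\ell^2$ norm at most $\int_t^T\E\,d\tau/\tau\le N\epsilon_T=o(1)$. For almost all $j$ their values at $T$ are $(1+o(1))\sqrt{m/n}$. Hence, for almost all $j$,
\begin{equation}\label{eq:cells}
\ell_j^\pm(\tau)=(1+o(1))N\tau^2/T^2\quad\text{uniformly for }\tau\in[t,T].
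\end{equation}
Keep only these $j$. At each time in $[t,T]$ the points $s(x_j)$ are then at least $1/(2N)$ apart. Now
\[ \dot z_j-\frac2\tau z_j=(U_+-U_-)(s(x_j))+\int_{s(y_j)}^{s(x_j)}(U_-'-2/\tau)\,ds. \]
While $|z_j|\le11N$, the right side is bounded in absolute value by
\[ e_j=|U_+-U_-|(s(x_j))+\int_{Z\cap\{|s-s(x_j)|\le11N\}}|U_-'-2/\tau|\,ds. \]
The spacing of the points, Cauchy-Schwarz and the embedding $H^1\subset L^\infty$ give $\sum e_j^2\le CN^3\E^2$. Therefore
\[ \sum_j\Big(\int_t^Te_j\,d\tau\Big)^2\le CN^3T^2\epsilon_T^2=O(N^4\epsilon_T^2)\,n=o(n). \]
So $\int_t^Te_j=o(1)$ for almost all $j$. For those that also satisfy Step 2, integrating backward gives
\[ |z_j(\tau)|\le10N\tau^2/T^2+o(1). \]
In particular the bound $11N$ is never reached. Taking $\tau=t$ here and in \eqref{eq:cells} completes the step.

\head{Step 4:} \emph{At time $t$ most cells are mapped almost linearly.}

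Parametrize $K_j^\pm$ by $\xi\in[0,1]$, proportionally to $s$-length at time $0$ and starting at the leaf $(x_{j-1},y_{j-1})$. This parametrization is the same for both rays. Let $s^\pm(\xi)$ be the strip coordinate at time $\tau$, and put
\[ a_j^\pm=(\partial_\xi s^\pm/\ell_j^\pm)^{1/2}. \]
This is a unit vector in $L^2[0,1]$, equal to $1$ at time $0$. Along a smooth geodesic, writing $P_j=s(K_j^\pm)$, we have $\dot a_j^\pm=\frac12(U_\pm'\circ s^\pm-\avg_{P_j}U_\pm')a_j^\pm$. So
\[ \|\dot a_j^\pm\|^2=\frac14\avg_{P_j}\big(U_\pm'-\avg_{P_j}U_\pm'\big)^2\le\iint_{P_j\times P_j}\frac{|U_\pm'(s)-U_\pm'(s')|^2}{|s-s'|^2}\,ds\,ds'. \]
By \eqref{eq:sob} the sum over $j$ is at most $C$. Integrating and approximating, we get
\[ \sum_j\|a_j^\pm(t)-1\|^2\le Ct^2=O(n/N)=o(n). \]

\head{Step 5:} \emph{The midpoint.}

Let $(x(\xi),y(\xi))$ be the parametrization of the $j$th cell from Step 4. For $X\in\T$ put
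\[ \omega_X(j,\xi)=2\big(e^{-\lambda_X(x(\xi),y(\xi))}|x'(\xi)y'(\xi)|\big)^{1/2}. \]
By \eqref{eq:strip}, in any strip coordinates for $X$ with $K^\pm$ on opposite sides,
\begin{equation}\label{eq:omega}
\omega_X=\frac{(\partial_\xi s^+\,\partial_\xi s^-)^{1/2}}{\cosh((s^+-s^-)/2)}.
\end{equation}
Give the set of pairs $(j,\xi)$ the uniform probability measure. By Steps 3 and 4, $N\omega_X\to1$ in measure for $X=r_1(t)$ and for $X=r_2(t)$. By \eqref{eq:mid}, $\omega_Y\ge(\omega_{r_1(t)}\omega_{r_2(t)})^{1/2}$ almost everywhere. Hence
\[ \sum_j\int_0^1\omega_Y\,d\xi\ge(1-o(1))\frac nN=(m-o(1))t^2. \]
Let $\Delta$ be the distance, in the hyperbolic plane $Y$, between the leaves $(x_0,y_0)$ and $(x_n,y_n)$. In strip coordinates for their common perpendicular, both $K^+$ and $K^-$ have length $\Delta$. By \eqref{eq:omega}, $\omega_Y\le\frac12(\partial_\xi s^++\partial_\xi s^-)$, so the sum above is at most $\Delta$. Finally,
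\[ \Li_Y(B)\ge\Li_Y(K^+\times K^-)=2\log\cosh(\Delta/2)\ge\Delta-2\log2. \]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Convergence and the mass formula are Theorem \ref{thm:exist}, and $\mu_v$ is diffuse by Lemma \ref{lem:diffuse}. Since $\mu_{cv}=c^2\mu_v$ for $c\ge0$ and $\mu_v$ determines $\|v\|$, Theorem \ref{thm:unique} gives injectivity. Every ray in a complete $\mathrm{CAT}(0)$ space is asymptotic to one from the base point \cite[II.8.2]{bh}. Asymptotic rays have the same ending measure, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Pass to a subsequence with $\exp(t_iv_i)\rightsquigarrow\nu$. Then $|\nu|\le\|v\|^2=|\mu_v|$. Apply \eqref{eq:star} to $v_i$, with $t$ fixed and $t'=t_i$. Let $i\to\infty$ and then $t\to\infty$. By Lemma \ref{lem:ident}, $d_{\mu_v}\le d_\nu$ almost everywhere. Lemma \ref{lem:compare} gives $\mu_v\le\nu$, and hence $\nu=\mu_v$. A diagonal argument then shows that $v\mapsto\mu_v$ is continuous as well.
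\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Put $D(v,w)=\lim d(\exp tv,\exp tw)/t$. This is a metric with $D(v,w)\ge\|v-w\|$, and $D(v,w)\ge H(\mu_v,\mu_w)$ by Lemma \ref{lem:polygon}(2). If $\angle$ is the Tits angle, then \cite[II.9.8]{bh}
\begin{equation}\label{eq:cos}
D(v,w)^2=\|v\|^2+\|w\|^2-2\|v\|\|w\|\cos\angle(v,w).
\end{equation}

Let $\mu=\mu_v$ and $r(t)=\exp tv$. First suppose $\nu\le\mu$, and put $H=H(\mu,\nu)$. By Lemma \ref{lem:polygon}(3), for integers $t$ there are points $Y_t=\exp(tw_t)\rightsquigarrow\nu$ with $d(r(t),Y_t)/t\to H$. We claim that $w_t$ is a Cauchy sequence.

Take any integers $t_i\le t_i'$ tending to infinity, and let $Y_i'=\exp(t_iw_{t_i'})$. By convexity of the distance, $d(r(t_i),Y_i')\le(H+o(1))t_i$. By \eqref{eq:star} and Lemma \ref{lem:ident}, every averaged length satisfies
\[ \limsup t_i^{-2}\Lambda(Y_i')\le\sum_j\iint d_\nu\,\alpha_j\beta_j. \]
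By convexity of $\Lambda$, the same bound holds for the midpoint $M_i$ of $Y_{t_i}$ and $Y_i'$. So any subsequential limit $M_i\rightsquigarrow\nu'$ has $d_{\nu'}\le d_\nu$. Lemma \ref{lem:compare} gives $\nu'\le\nu\le\mu$, and therefore $H(\mu,\nu')\ge H$. By Lemma \ref{lem:polygon}(2), $d(r(t_i),M_i)\ge(H-o(1))t_i$. The $\mathrm{CAT}(0)$ inequality now forces $d(Y_{t_i},Y_i')=o(t_i)$. Thus $\|w_{t_i}-w_{t_i'}\|\to0$, as claimed.

Let $w=\lim w_t$. Theorem \ref{thm:cont} gives $\mu_w=\nu$. For fixed $\tau$, convexity of the distance gives
\[ d(r(\tau),\exp\tau w)=\lim_t d(r(\tau),\exp\tau w_t)\le H\tau. \]
So $D(v,w)=H$. By injectivity, $D$ agrees with the Hellinger distance on every pair of ending measures one of which dominates the other.

For general $\nu\ll\mu$, the measures $\nu_k=\min(\nu,k\mu)$ are ending measures $\mu_{w_k}$. They increase to $\nu$, so $\|w_k-w_l\|\le H(\nu_k,\nu_l)\to0$. By continuity, $\nu$ is the ending measure of $\lim w_k$.

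It remains to compute angles. If $\nu'\le k\nu$ for some $k$, apply \eqref{eq:cos} to the pair $k\nu,\nu'$. This gives $\cos\angle=\int\sqrt{d\nu\,d\nu'}/\sqrt{|\nu||\nu'|}$, so $D$ agrees with $H$ on the pair $\nu,\nu'$. For arbitrary $\nu,\nu'\ll\mu$, this applies to the pair $\nu+\epsilon\nu',\nu'$. The $D$-distance between the vectors for $\nu+\epsilon\nu'$ and $\nu$ is $H(\nu+\epsilon\nu',\nu)$, which tends to $0$ with $\epsilon$. So $D=H$ in general, and \eqref{eq:cos} gives the stated angle.
\end{proof}

\end{document}
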